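\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\uB}{\underline{B}}
\newcommand{\cB}{\mathcal{B}}

\title{The joint bidiagonalization method in finite precision:\\
a sharper bound and a backward stable recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint bidiagonalization (JBD) process reduces a large regular matrix pair
$\{A,L\}$ to a small bidiagonal pair. Jia and Li proved that semiorthogonal
Lanczos vectors yield accurate approximate generalized singular values,
provided that two bidiagonal matrices $\uB_k$ and $\widehat B_k$ have inverses
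of modest norm. We determine what happens without this hypothesis. For the
standard recurrence, in their rounding error model, we show that $\uB_k$
enters the error only through $\|\uB_k^{-1}\|^2\epsilon^2$, rather than
$\|\uB_k^{-1}\|\epsilon$, and that the errors in the squared Ritz values do
not depend on $\widehat B_k$. The quadratic term is attained. Moreover, one
rounding error can create a spurious Ritz value for a well conditioned pair
while all the computed vectors are exactly orthonormal. We then evaluate the
same process by a different recurrence, which uses both the fit and the
residual of each inner least squares problem. Under semiorthogonality, its
$k$-step output is exact for a pair at relative distance $O(\sqrt k\,\tau)$
from $\{A,L\}$, where $\tau$ bounds the error of one step. Neither inverse
appears in this bound or in the resulting bounds for Ritz values and
residuals.
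\end{abstract}

\section{Introduction}\label{sec1}

The joint bidiagonalization (JBD) process is a Lanczos type reduction of a
pair $A\in\mathbb{R}^{m\times n}$, $L\in\mathbb{R}^{p\times n}$. It is due to
Zha \cite{Zha}, and the form studied here is that of Kilmer, Hansen and
Espa\~nol \cite{KHE}. Its main uses are the computation of extreme components
of the generalized singular value decomposition (GSVD) and general-form
regularization. We assume that the pair is regular, so that the stacked matrix
has a compact QR factorization with $R$ nonsingular:
\begin{equation}\label{qr}
C=\begin{pmatrix}A\\ L\end{pmatrix}=QR=\begin{pmatrix}Q_A\\ Q_L\end{pmatrix}R .
\end{equation}
The process needs only the projector $P=QQ^T$, which is applied by solving a
least squares problem with $C$. After $k$ steps it has produced
\[
B_k=\begin{pmatrix}\alpha_1&&\\ \beta_2&\ddots&\\ &\ddots&\alpha_k\\ &&\beta_{k+1}\end{pmatrix},
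\qquad
\widehat B_k=\begin{pmatrix}\hat\alpha_1&\hat\beta_1&&\\ &\ddots&\ddots&\\
&&\hat\alpha_{k-1}&\hat\beta_{k-1}\\ &&&\hat\alpha_k\end{pmatrix}
\]
and Lanczos vectors $u_i$, $\hat u_i$ and $\tilde v_i$, which are the columns
of $U_{k+1}$, $\widehat U_k$ and $\widetilde V_k$. Put $v_i=Q^T\tilde v_i$,
$V_k=Q^T\widetilde V_k$, $D_k=\diag(1,-1,\dots,(-1)^{k-1})$,
$\bar B_k=\widehat B_kD_k$ and $\bar\beta_k=(-1)^k\hat\beta_k$. In exact
arithmetic the bases are orthonormal, and the relations
\begin{align}
Q_AV_k&=U_{k+1}B_k+F_k, &
Q_LV_k&=\widehat U_k\bar B_k+\widehat F_k,\label{lan1}\\
Q_A^TU_{k+1}&=V_kB_k^T+\alpha_{k+1}v_{k+1}e_{k+1}^T+G_{k+1}, &
Q_L^T\widehat U_k&=V_k\bar B_k^T+\bar\beta_kv_{k+1}e_k^T+\widehat G_k\label{lan2}
\end{align}
hold with all four error terms equal to zero.

The finite precision theory of the process is due to Jia and Li \cite{JL}.
Let $\uB_k$ be the transpose of the leading $k\times k$ block of $B_k$, and
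let $\epsilon$ be the size of the local rounding errors. They bound $F_k$ and
$\widehat F_k$ by $O(\|\uB_k^{-1}\|\epsilon)$, and their bound for
$\widehat G_k$ also involves $\|\widehat B_k^{-1}\|$. Their main result
\cite[Theorems 4.1 and 4.2]{JL} extends work of Simon \cite{Simon} and Larsen
\cite{Larsen}. It states that, for semiorthogonal Lanczos vectors, the
elements of $B_k$ agree with those of the true projection of $Q_A$ within
$O(\|\uB_k^{-1}\|\epsilon)$. The same holds for $\bar B_k$ and $Q_L$, with a
bound that involves both inverses. As they point out, $\|\uB_k^{-1}\|$ cannot
be controlled when $m>n$, and $\|\widehat B_k^{-1}\|$ cannot be controlled
when $p<n$.

Later work retains these factors. The analysis of partial reorthogonalization
in \cite{JL21} assumes $\|\uB_k^{-1}\|=O(1)$. The restarted algorithms
\cite{ACR,FJ1,FJ2} are built on the same recurrence, and the finite precision
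residual bound of Fang and Jia \cite{FJ1} contains the product
$\|\uB_k^{-1}\|\|\widehat B_k^{-1}\|$. Li \cite{Li1} obtains a backward error
bound for the reduction of $Q_A$ with inexact inner iterations, but in the
absence of rounding errors, so that the $\tilde v_i$ never leave the range of
$C$. The generalized Golub--Kahan process of \cite{Li2} is an alternative that
bidiagonalizes one of the two matrices at a time.

One would like to know that semiorthogonality gives full accuracy with no
hypothesis on $\uB_k$ or $\widehat B_k$. We show that this is false for the
standard recurrence and true for a rearrangement of it. There are three
results.

First, in the model of \cite{JL} we replace the bound
$O(\|\uB_k^{-1}\|\epsilon)$ by
\[
O\big(\|B_k^\dagger\|\epsilon+\|\uB_k^{-1}\|^2\epsilon^2\big).
\]
Here $\|B_k^\dagger\|\le\|\uB_k^{-1}\|$, and $\|B_k^\dagger\|$ can stay bounded
while $\|\uB_k^{-1}\|$ grows geometrically. The squares of the singular values
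of both $B_k$ and $\bar B_k$ are accurate to $O(k\epsilon)$ as long as
$\|\uB_k^{-1}\|\le\epsilon^{-1/2}$, whatever the size of
$\|\widehat B_k^{-1}\|$ (Theorem~\ref{thm:sharp}).

Second, we show that the term $\|\uB_k^{-1}\|^2\epsilon^2$ is attained. In the
same example the method goes on to accept a spurious generalized singular
value, although all the computed vectors are exactly orthonormal
(Theorem~\ref{thm:example}).

Third, we give a recurrence that is equivalent to the JBD process in exact
arithmetic and whose error bounds involve neither inverse. It satisfies
\eqref{lan1}--\eqref{lan2} to the accuracy of the local errors
(Theorem~\ref{thm:lanczos}). With semiorthogonal vectors, or with full
reorthogonalization of the two left bases, it is backward stable
(Theorem~\ref{thm:main}). Inexact inner iterations are covered.

The algebra behind this recurrence is known. Parametrizing the bidiagonal
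blocks by angles, and using both blocks to form the next vector, are ideas of
Sutton's algorithm for the dense CS decomposition \cite{Sut1,Sut2}. The same
structure underlies Schur parameter pencils and CMV matrices \cite{BE,CMV}.
Our contribution is its realization by least squares solves with $C$, together
with the error analysis.

Section~\ref{sec2} recalls the standard recurrence. Section~\ref{sec3}
contains the first two results and Section~\ref{sec4} the third.
Section~\ref{sec5} draws the consequences for the GSVD computation, and
Section~\ref{sec6} concludes.

We write $\|\cdot\|$ for the 2-norm, $\|\cdot\|_F$ for the Frobenius norm,
$\dagger$ for the pseudoinverse and $\epsilon_M$ for the unit roundoff. Bold
letters denote padding by zeros in $\mathbb{R}^{m+p}$, so that
$\bu_i=(u_i^T,0)^T$, $\hat\bu_i=(0,\hat u_i^T)^T$ and
$\bU_k=(\bu_1,\dots,\bu_k)$.

\section{GSVD and the JBD process}\label{sec2}

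Let $c_1^2\ge\dots\ge c_n^2$ be the eigenvalues of $Q_A^TQ_A$, with $c_i\ge0$,
and let $s_i=(1-c_i^2)^{1/2}$. The pairs $\{c_i,s_i\}$ are the generalized
singular values of $\{A,L\}$. They are approximated by the singular values
$c_1^{(k)}\ge\dots\ge c_k^{(k)}$ of $B_k$ and
$s_1^{(k)}\le\dots\le s_k^{(k)}$ of $\bar B_k$, which we call the computed
Ritz values. Algorithm~\ref{alg1} is the standard recurrence. The factors on
the left of steps 2, 3, 5, 6 and 8 are positive and normalize the new vectors.

\begin{algorithm}[htb]
\caption{The standard recurrence \cite{KHE}}\label{alg1}
\begin{algorithmic}[1]
\STATE $u_1=b/\|b\|$ for a given nonzero $b\in\mathbb{R}^m$
\STATE $\alpha_1\tilde v_1=P\bu_1$
\STATE $\hat\alpha_1\hat u_1=\tilde v_1(m+1:m+p)$
\FOR{$i=1,\dots,k$}
\STATE $\beta_{i+1}u_{i+1}=\tilde v_i(1:m)-\alpha_iu_i$
\STATE $\alpha_{i+1}\tilde v_{i+1}=P\bu_{i+1}-\beta_{i+1}\tilde v_i$
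\STATE $\hat\beta_i=\alpha_{i+1}\beta_{i+1}/\hat\alpha_i$
\STATE $\hat\alpha_{i+1}\hat u_{i+1}=(-1)^i\tilde v_{i+1}(m+1:m+p)-\hat\beta_i\hat u_i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

For $W=(w_1,\dots,w_l)$ of full column rank, let $W=W^\circ R_W$ be its
compact QR factorization with positive diagonal. The true Ritz values
$\tilde c_1\ge\dots\ge\tilde c_k$ and $\tilde s_1\le\dots\le\tilde s_k$ are
the singular values of $Q_AV_k^\circ$ and $Q_LV_k^\circ$. They satisfy
$\tilde c_i^2+\tilde s_i^2=1$ and $c_{n-k+i}\le\tilde c_i\le c_i$. We measure
orthogonality by
\[
\xi(W)=\max_{i\ne j}|w_i^Tw_j|,\qquad
\omega(W)=\max_j\|(w_1,\dots,w_{j-1})^Tw_j\|,\qquad
\eta(W)=\|I-W^TW\|.
\]
Then $\omega\le\eta$ and $\omega^2\le(l-1)\xi^2$, and $\eta\le(l-1)\xi$ if the
columns have unit length. The usual semiorthogonality condition
$\xi\le(\epsilon/(2k+1))^{1/2}$ therefore gives $\omega^2\le\epsilon/2$ for
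$l\le k+1$.

\begin{lemma}\label{lem:gs}
If $\eta(W)\le1/2$, the diagonal elements $r_j$ of $R_W$ satisfy
$r_j^2\ge1/2$ and
\[
0\le\|w_j\|^2-r_j^2\le2\omega(W)^2,\qquad
\|r_jR_W^{-1}e_j-e_j\|\le2\omega(W).
\]
\end{lemma}
\begin{proof}
We have $r_j^2\ge\sigma_{\min}(W)^2\ge1/2$. Let $\Gamma$ be the Gram matrix of
$w_1,\dots,w_{j-1}$ and let $g=(w_1,\dots,w_{j-1})^Tw_j$. Then
$\|\Gamma^{-1}\|\le2$ and $r_j^2=\|w_j\|^2-g^T\Gamma^{-1}g$. Also
$r_jR_W^{-1}e_j-e_j$ is $-\Gamma^{-1}g$ padded with zeros.
\end{proof}

\section{The standard recurrence in finite precision}\label{sec3}

We adopt the model of \cite[Section 3]{JL} for $k+1$ steps. The computed
vectors have unit length, and
\begin{equation}\label{model1}
\begin{gathered}
(I_m,0)\widetilde V_{k+1}=U_{k+2}B_{k+1}+\widetilde F,\qquad
P\bU_{k+1}=\widetilde V_{k+1}\uB_{k+1}+\widetilde G,\\
(0,I_p)\widetilde V_{k+1}=\widehat U_{k+1}\bar B_{k+1}+\bar F .
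\end{gathered}
\end{equation}
A number $\epsilon\le1/10$ bounds $\|\widetilde F\|$, $\|\widetilde G\|$,
$\|\bar F\|$ and all the quantities
\begin{equation}\label{model2}
\beta_{i+1}|u_i^Tu_{i+1}|,\qquad \hat\alpha_{i+1}|\hat u_i^T\hat u_{i+1}|,\qquad
|\hat\alpha_i\hat\beta_i-\alpha_{i+1}\beta_{i+1}| .
\end{equation}
In this section $O(\cdot)$ hides absolute constants only. Taking norms of the
columns in the first and third relations of \eqref{model1} shows that all the
coefficients are $O(1)$ and that
$\alpha_i^2+\beta_{i+1}^2+\hat\alpha_i^2+\hat\beta_{i-1}^2=1+O(\epsilon)$,
where $\hat\beta_0=0$. With the last bound in \eqref{model2}, this gives
\cite[Theorem 3.2]{JL}
\begin{equation}\label{sumsq}
\|B_k^TB_k+\bar B_k^T\bar B_k-I_k\|=O(\epsilon).
\end{equation}

\subsection{Accuracy of the projection matrix}

Let $d_i=(I-P)\tilde v_i$ and $\Delta_j=(d_1,\dots,d_j)$. The second relation
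in \eqref{model1} gives, as in \cite[Lemma 3.1]{JL},
\begin{equation}\label{drift}
\|\Delta_j\uB_j\|\le\epsilon\quad(j\le k+1),\qquad
\|\Delta_k\|\le\nu:=\|\uB_k^{-1}\|\epsilon .
\end{equation}
Although $\Delta_k$ may be as large as $\nu$, the part of it that affects the
projection matrix to first order is much smaller.

\begin{lemma}\label{lem:K}
Define $K\in\mathbb{R}^{(k+1)\times k}$ by $K_{ji}=\bu_j^Td_i$ for $j>i$ and
$K_{ji}=0$ otherwise. Every row of $KB_k^T$ has norm $O(\epsilon)$, and every
row of $K$ has norm $O(\|B_k^\dagger\|\epsilon)$.
\end{lemma}
\begin{proof}
Fix $2\le j\le k+1$ and put $\chi=\tilde v_{j-1}^T\tilde v_j$. For $i=j-1$ and
$i=j$ we evaluate the two sides of
$\tilde v_i^TP\bu_j=\bu_j^T\tilde v_i-\bu_j^Td_i$ by \eqref{model1}. This gives
\[
\alpha_j\chi=\alpha_{j-1}u_{j-1}^Tu_j-\bu_j^Td_{j-1}+O(\epsilon),\qquad
\beta_j\chi=\beta_{j+1}u_j^Tu_{j+1}-\bu_j^Td_j+O(\epsilon).
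\]
Eliminate $\chi$ and use $\alpha_jd_j=-\beta_jd_{j-1}+O(\epsilon)$, which
follows from \eqref{drift}. We obtain
\begin{equation}\label{key}
2\beta_j\bu_j^Td_{j-1}
=\alpha_{j-1}\beta_ju_{j-1}^Tu_j-\alpha_j\beta_{j+1}u_j^Tu_{j+1}+O(\epsilon).
\end{equation}
By \eqref{model2} the right-hand side is $O(\epsilon)$. The first row of $K$
is zero, and the $j$-th row of $KB_k^T$ is
\[
\big(\bu_j^T\Delta_{j-1}\uB_{j-1},\ \ \beta_j\bu_j^Td_{j-1},\ \ 0\big).
\]
It is $O(\epsilon)$ by \eqref{drift} and \eqref{key}. Finally,
$K=(KB_k^T)(B_k^T)^\dagger$ because $B_k$ has full column rank.
\end{proof}

\begin{theorem}\label{thm:sharp}
In the above model, suppose that $\nu\le1/2$ and
$\eta(U_{k+1}),\eta(\widetilde V_k)\le1/4$. Put
$\omega=\max\{\omega(U_{k+1}),\omega(\widetilde V_k)\}$ and
$H=(U_{k+1}^\circ)^TQ_AV_k^\circ$. Then every element of $H-B_k$ is
\begin{equation}\label{sharp1}
O\big(\|B_k^\dagger\|\epsilon+\|\uB_k^{-1}\|^2\epsilon^2+\omega^2\big).
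\end{equation}
Moreover, for $i=1,\dots,k$,
\begin{equation}\label{sharp2}
|(c_i^{(k)})^2-\tilde c_i^2|+|(s_i^{(k)})^2-\tilde s_i^2|
=O\big(k(\epsilon+\|\uB_k^{-1}\|^2\epsilon^2+\omega^2)\big).
\end{equation}
\end{theorem}
\begin{proof}
Put $\zeta=\epsilon+\nu^2+\omega^2$, and let $R_U$ and $R_V$ be the triangular
factors of $U_{k+1}$ and $V_k$. Since
$V_k^TV_k=\widetilde V_k^T\widetilde V_k-\Delta_k^T\Delta_k$, we have
$\eta(V_k)\le1/2$, $\omega(V_k)\le\omega+\nu^2$ and
$1-\nu^2\le\|v_i\|^2\le1$. By Lemma~\ref{lem:gs}, the diagonal elements of
$R_U$ and $R_V$ are $1+O(\zeta)$, and the columns of their inverses differ
from those of the identity by $O(\omega+\nu^2)$.

Following Simon \cite{Simon}, we compute the two triangles of $H$ from
different relations. By \eqref{model1}, $Q_A^TU_k=V_k\uB_k+O(\epsilon)$. Hence
the transpose of the first $k$ rows of $H$ equals
$R_V\uB_kR_{U_k}^{-1}+O(\epsilon)$. The product is upper triangular with
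diagonal $\alpha_i+O(\zeta)$. Thus $H_{ji}=(B_k)_{ji}+O(\zeta)$ for $j\le i$.

Next, $QV_k=\widetilde V_k-\Delta_k$ gives
\begin{equation}\label{QAV}
Q_AV_k=U_{k+1}B_k-(I_m,0)\Delta_k+O(\epsilon),
\end{equation}
and therefore
\[
H=R_UB_kR_V^{-1}-R_U^{-T}\bU_{k+1}^T\Delta_kR_V^{-1}+O(\epsilon).
\]
The first product is upper Hessenberg with subdiagonal $\beta_{i+1}+O(\zeta)$.
The $(j,i)$ element of the second is
$\bu_j^Td_i+O(\nu(\omega+\nu^2))=\bu_j^Td_i+O(\zeta)$. Altogether,
\[
H=B_k-K+E,\qquad \max_{j,i}|E_{ji}|=O(\zeta).
\]
Lemma~\ref{lem:K} now proves \eqref{sharp1}; the term $\epsilon$ in $\zeta$ is
absorbed because $\|B_k\|=O(1)$.

For \eqref{sharp2} we may assume $k\zeta\le1$, since the left-hand side is
$O(1)$. We have $\|KB_k^T\|=O(\sqrt k\,\epsilon)$,
$\|K\|\le\|\bU_{k+1}^T\Delta_k\|_F=O(\sqrt k\,\nu)$ and $\|E\|=O(k\zeta)$. It
follows that $\|HH^T-B_kB_k^T\|=O(k\zeta)$. By \eqref{QAV}, the component of
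$Q_AV_k^\circ$ orthogonal to $U_{k+1}$ has norm $O(\nu+\epsilon)$. Hence
$(Q_AV_k^\circ)^TQ_AV_k^\circ=H^TH+O(\zeta)$. Weyl's inequality gives the
bound for $c_i^{(k)}$. The bound for $s_i^{(k)}$ follows from \eqref{sumsq}
and $\tilde s_i^2=1-\tilde c_i^2$.
\end{proof}

Since $\|B_k^\dagger\|\le\|\uB_k^{-1}\|$ and $\nu\le1/2$, the bound
\eqref{sharp1} is $O(\nu)$ whenever $\omega^2=O(\nu)$. This is the bound of
\cite[Theorem 4.1]{JL}. If $A$ has full column rank, \eqref{sharp2} gives
$\|B_k^\dagger\|^{-2}\ge c_n^2-O(k\zeta)$. So for $c_n$ not small and
$\omega^2=O(\epsilon)$, full accuracy extends from $\|\uB_k^{-1}\|=O(1)$ to
$\|\uB_k^{-1}\|=O(\epsilon^{-1/2})$.

The local orthogonality in \eqref{model2} is a real assumption of the model.
Identity \eqref{key} ties it to $\bu_j^Td_{j-1}$, which \eqref{drift} bounds
only by $\nu$. No such assumption is made in Section~\ref{sec4}.

\subsection{Sharpness and a spurious Ritz value}

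For a right singular vector $w$ of $B_k$, the stopping criterion of
\cite{JL,Zha} uses the residual estimate
$\|R\|\alpha_{k+1}\beta_{k+1}|e_k^Tw|$.

\begin{theorem}\label{thm:example}
Let $h\ge4$ and $n\ge2h+2$. There are a number
$\epsilon\in[2^{-h}/4,2^{-h}/3]$, a pair $\{A,L\}$ with $m=p=n+1$, $R=I$ and
all $c_i\in[1/7,2/3]$, and a run of Algorithm~\ref{alg1} with the following
properties. The projection in step 2 has an error of norm $\epsilon$, and all
other operations are exact. The matrices $U_{k+1}$, $\widetilde V_k$ and
$\widehat U_k$ are exactly orthonormal, all the coefficients are at least
$1/18$, and $\|\widehat B_k^{-1}\|<2$. Furthermore:
\begin{enumerate}
\item[(i)] For $1\le k\le h-2$ we have $\|B_k^\dagger\|\le6$,
$3\cdot2^k\le\|\uB_k^{-1}\|\le6\cdot2^k$, and
\[
|(H-B_k)_{kk}|\ge\|\uB_k^{-1}\|^2\epsilon^2/48 .
\]
\item[(ii)] For $2h\le k\le n-1$ we have $c_k^{(k)}\le2\epsilon$, and the
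residual estimate of this Ritz value is at most $\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cB$ be lower bidiagonal of order $n+1$, with $\cB_{ii}=\alpha_i$ and
$\cB_{i,i-1}=\beta_i$, where
\[
(\beta_i,\alpha_i)=(\tfrac13,\tfrac16)\ \text{ for } i\le h,\qquad
(\beta_i,\alpha_i)=(\tfrac16,\tfrac13)\ \text{ for } i>h.
\]
Then $\|\cB\|\le2/3$. Put $D=D_{n+1}$. The Cholesky factor $\widehat\cB$ of
$D(I-\cB^T\cB)D$ is upper bidiagonal with positive elements, and its singular
values lie in $[\sqrt5/3,1]$. The matrix
$Q'=\binom{\cB}{\widehat\cB D}$ has orthonormal columns. Algorithm~\ref{alg1},
applied exactly to $Q'$ with $b=e_1$, gives $u_i=\hat u_i=e_i$ and
$\tilde v_i=Q'e_i$, and $B_k$, $\widehat B_k$ are leading blocks of $\cB$,
$\widehat\cB$. Since $\hat\alpha_i\hat\beta_i=1/18$, this run has the stated
orthonormality, coefficients and bound for $\widehat B_k^{-1}$.

Define $f\in\mathbb{R}^{n+1}$ by $f_i=(-1)^i2^{-|i-h|}$. Then
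$1\le\|f\|^2\le5/3$ and $\cB f=-2^{-h}e_1/3$. With $g=f/\|f\|$ and
$\epsilon=2^{-h}/(3\|f\|)$, we have $\cB g=-\epsilon e_1$. Let the columns of
$W$ be an orthonormal basis of $g^\perp$, and define the pair by $C=Q=Q'W$.
From $Q'Q'^T=P+(Q'g)(Q'g)^T$ we obtain
\[
Q'Q'^T\bu_1=P\bu_1-\epsilon Q'g,\qquad Q'Q'^T\bu_i=P\bu_i\quad(i>1).
\]
The exact run for $Q'$ is therefore a run for $Q$ with a single error of norm
$\epsilon$.

Deleting column $h$ of $\cB$ leaves a block diagonal matrix with two blocks.
Each block is $1/3$ times an isometry plus a matrix of norm at most $1/6$.
Hence $\|\cB x\|\ge\|x\|/6$ whenever $x_h=0$. If $x$ is a unit vector
orthogonal to $g$, the span of $x$ and $g$ contains a unit vector whose $h$-th
element vanishes. Thus $1/6\le\|\cB x\|+\epsilon$. As $\epsilon\le1/48$, all
the singular values of $Q_A=\cB W$ lie in $[1/7,2/3]$.

(i) Here $B_k$ has diagonal $1/6$ and subdiagonal $1/3$, so
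$\|B_k^\dagger\|\le6$. The elements on the $j$-th superdiagonal of
$\uB_k^{-1}$ equal $6(-2)^j$, which gives the two bounds for its norm. We have
$v_i=W^Te_i$, so $Q_A^Tu_k=\alpha_kv_k+\beta_kv_{k-1}$ with $v_0=0$, and
$\|v_k\|^2=1-g_k^2$. The last column of $V_k^\circ$ is orthogonal to
$v_{k-1}$. Therefore
\[
H_{kk}\le\alpha_k\|v_k\|\le\alpha_k-g_k^2/12 .
\]
It remains to note that
$|g_k|=3\cdot2^k\epsilon\ge\|\uB_k^{-1}\|\epsilon/2$.

(ii) The vector $(f_1,\dots,f_k)^T$ has norm at least one, and $B_k$ maps it
to $-2^{-h}e_1/3+f_ke_{k+1}/6$, where $|f_k|\le2^{-h}$. Hence
$c_k^{(k)}\le2^{-h}\sqrt5/6\le2\epsilon$. The corresponding right singular
vector $w$ satisfies $\beta_{k+1}|e_k^Tw|\le\|B_kw\|\le2\epsilon$, and
$\alpha_{k+1}=1/3$.
\end{proof}

The run satisfies \eqref{model1}--\eqref{model2} with $\omega=0$, so the
dependence of \eqref{sharp1} on $\|\uB_k^{-1}\|$ is optimal. Part (ii) shows
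that after about $2\log_2(1/\epsilon)$ steps the method reports a generalized
singular value near zero, although $c_n\ge1/7$. Reorthogonalization does not
help, since it leaves this run unchanged.

\section{A backward stable recurrence}\label{sec4}

\subsection{The recurrence and its rounding errors}

Algorithm~\ref{alg2} carries a single unit vector $z_j\in\mathbb{R}^{m+p}$. It
splits this vector into two orthogonal parts, alternately by the range of $C$
and by the block structure. The next vector lies in the plane of the two parts
and is orthogonal to $z_j$. All the vectors named in the algorithm have unit
length, and the angles $\theta_i,\phi_i$ lie in $(0,\pi/2)$ for $i\ge1$. The
algorithm stops if one of the parts vanishes.

\begin{algorithm}[htb]
\caption{The JBD process by alternating splittings}\label{alg2}
\begin{algorithmic}[1]
\STATE $u_1=b/\|b\|$, $z_1=\bu_1$, $\phi_0=\pi/2$
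\FOR{$i=1,\dots,k$}
\STATE Solve $\min_x\|Cx-z_{2i-1}\|$. Write the fit $Cx$ as
$\cos\theta_i\,\tilde v_i$ and the residual as $\sin\theta_i\,\tilde w_i$.
\STATE $z_{2i}=\sin\theta_i\,\tilde v_i-\cos\theta_i\,\tilde w_i$
\STATE (Optional) Orthogonalize $z_{2i}$ against some or all of
$\bu_1,\dots,\bu_i,\hat\bu_1,\dots,\hat\bu_{i-1}$, and rescale it.
\STATE Normalize the two blocks:
$z_{2i}=\cos\phi_i\,\bu_{i+1}+(-1)^{i-1}\sin\phi_i\,\hat\bu_i$.
\STATE $z_{2i+1}=\sin\phi_i\,\bu_{i+1}-(-1)^{i-1}\cos\phi_i\,\hat\bu_i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The bidiagonal matrices are represented by the angles, through
\begin{equation}\label{angles}
\begin{aligned}
\alpha_i&=\cos\theta_i\sin\phi_{i-1}, &\qquad \beta_{i+1}&=\sin\theta_i\cos\phi_i,\\
\hat\alpha_i&=\sin\theta_i\sin\phi_i, & \hat\beta_{i-1}&=\cos\theta_i\cos\phi_{i-1}.
\end{aligned}
\end{equation}
Forming these products in floating point adds only a relative error
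$O(\epsilon_M)$.

We require that step 3, for a unit vector $z$, return a fit $a$ and a residual
$r$ with
\begin{equation}\label{split}
\|z-a-r\|\le\tau_0,\qquad \|(I-P)a\|\le\tau_0\|a\|,\qquad \|Pr\|\le\tau_0\|r\| .
\end{equation}
This holds in the two usual settings.

\emph{An iterative solver.} Suppose that $a=Cx$ and $r=z-a$ pass the test
$\|C^Tr\|\le\mathrm{tol}\,\|C\|\|r\|$ of LSQR \cite{PS}, as is assumed in
\cite{Li1}. Let $\kappa(C)=\|C\|\|C^\dagger\|$. Then
$\|Pr\|=\|R^{-T}C^Tr\|\le\kappa(C)\,\mathrm{tol}\,\|r\|$. The rounding error
in $Cx$ is $O(\kappa(C)\epsilon_M)\|a\|$. Thus \eqref{split} holds with
$\tau_0=O(\kappa(C)(\mathrm{tol}+\epsilon_M))$, at the cost of one solve per
step.

\emph{An accurate projector.} Suppose, as in Section~\ref{sec3}, that $Px$ is
computed with an error of at most $\epsilon\|x\|$, where
$\epsilon\ge\epsilon_M$. Let $a$ be the computed $Pz$ and let $r=z-a$. If both
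have norm at least $1/10$, then $\tau_0=O(\epsilon)$. Otherwise treat the
shorter one once more: replace $a$ by its computed projection, or subtract
from $r$ its computed projection. This is the Kahan--Parlett argument
\cite[\S6.9]{Parlett}. The vector changes by $O(\epsilon)$, and its unwanted
component becomes $O(\epsilon)$ times its former norm. Hence
$\tau_0=O(\epsilon)$ again, unless that norm is itself $O(\epsilon)$, which is
a breakdown. The second solve is needed only in such steps.

For the analysis we replace the computed $\tilde v_i$ and $\tilde w_i$ by the
normalized vectors $Pa$ and $(I-P)r$. We rescale $u_i$ and $\hat u_i$ to exact
unit length and take exact sines and cosines of the computed angles. Each
replacement is a change of size $O(\tau_0+\epsilon_M)$. Define
\begin{equation}\label{XY}
X=(\tilde v_1,\tilde w_1,\dots,\tilde v_k,\tilde w_k),\qquad
Y=(\bu_1,\ \bu_2,\hat\bu_1,\ \bu_3,-\hat\bu_2,\ \dots,\ \bu_{k+1},(-1)^{k-1}\hat\bu_k).
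\end{equation}
We say that two matrices have the form \eqref{XY} if their columns are unit
vectors, $P\tilde v_i=\tilde v_i$, $P\tilde w_i=0$, and the columns of $Y$ are
padded as indicated. Put
\[
J(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad
\begin{aligned}
\Theta&=\diag(J(\theta_1),\dots,J(\theta_k)),\\
\Phi_+&=\diag(1,J(\phi_1),\dots,J(\phi_k)).
\end{aligned}
\]
These matrices are symmetric and orthogonal. Let $\Phi$ consist of the first
$2k$ columns of $\Phi_+$, and let $z_j$ now denote the $j$-th column of
$Y\Phi_+$.

In step 3 the input has norm $1+O(\epsilon_M)$, and
$\tilde v_i\perp\tilde w_i$. So \eqref{split} gives
$\|a\|^2+\|r\|^2=1+O(\tau_0+\epsilon_M)$. Consequently the input of step 3 and
the output of step 4 equal columns $2i-1$ and $2i$ of $X\Theta$ within
$O(\tau_0+\epsilon_M)$. Step 5 subtracts a combination of vectors that span
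the same space as $z_1,\dots,z_{2i-1}$. Steps 6 and 7 only rescale blocks.
Therefore
\begin{equation}\label{model3}
X\Theta=Y\Phi T+F,\qquad \|Fe_j\|\le\tau\quad(1\le j\le2k).
\end{equation}
Here $T$ is upper triangular with positive diagonal, its odd columns are those
of the identity, and $T=I$ if step 5 is never used. We have
$\tau=O(\tau_0+\epsilon_M)$, with the usual dimension dependent constants of
vector operations. Everything below follows from \eqref{model3}.

\subsection{Relationship with Lanczos bidiagonalization}

\begin{lemma}\label{lem:alg}
Let $X$ and $Y$ have the form \eqref{XY}, and let $X\Theta=Y\Phi+F$. Define
$B_k$ and $\widehat B_k$ by \eqref{angles}. Then
$B_k^TB_k+\bar B_k^T\bar B_k=I_k$, and \eqref{lan1} holds with
$\big\|\binom{F_k}{\widehat F_k}\big\|\le\|F\|$. If the hypothesis holds for
$k+1$ steps, then \eqref{lan2} holds with
$\|(G_{k+1},\widehat G_k)\|\le\|F\|$. If $F=0$, then $B_k$, $\widehat B_k$,
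$U_{k+1}$, $\widehat U_k$ and $\widetilde V_k$ are the exact output of
Algorithm~\ref{alg1} started from $u_1$.
\end{lemma}
\begin{proof}
We have $X=Y\Phi\Theta+F\Theta$. Column $2i-1$ of $Y\Phi\Theta$ is
\[
\cos\theta_i\,z_{2i-1}+\sin\theta_i\,z_{2i}
=\alpha_i\bu_i+\beta_{i+1}\bu_{i+1}
+(-1)^{i-1}(\hat\beta_{i-1}\hat\bu_{i-1}+\hat\alpha_i\hat\bu_i).
\]
Since $\tilde v_i=Qv_i$, the odd columns give \eqref{lan1}. They also show
that $\binom{B_k}{\bar B_k}$ consists of the odd columns of $\Phi\Theta$, up
to the order and signs of the rows. Hence its columns are orthonormal.

For $k+1$ steps, take the first $2k+1$ columns of the hypothesis and multiply
by $Q^T$, which annihilates the $\tilde w_i$. With $Y$ and $\Phi_+$ those of
$k$ steps, we obtain
\[
Q^TY\Phi_+=(\cos\theta_1v_1,\ \sin\theta_1v_1,\ \dots,\ \sin\theta_kv_k,\
\cos\theta_{k+1}v_{k+1})-Q^TF_+ ,
\]
where $F_+$ consists of the first $2k+1$ columns of $F$. Multiply on the right
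by $\Phi_+$. Apart from the columns of $-Q^TF_+\Phi_+$, the result reads
\[
Q_A^Tu_1=\alpha_1v_1,\qquad Q_A^Tu_{i+1}=\beta_{i+1}v_i+\alpha_{i+1}v_{i+1},\qquad
(-1)^{i-1}Q_L^T\hat u_i=\hat\alpha_iv_i-\hat\beta_iv_{i+1}.
\]
This is \eqref{lan2}.

Let $F=0$. By \eqref{angles},
$\hat\alpha_i\hat\beta_i=\alpha_{i+1}\beta_{i+1}$. This identity,
\eqref{lan1}, and the first relation of \eqref{lan2} for $k-1$ multiplied by
$Q$ are the steps of Algorithm~\ref{alg1}. The coefficients are positive and
the vectors have unit length, so these steps determine them.
\end{proof}

In particular, the two algorithms are equivalent in exact arithmetic. Applying
the lemma to \eqref{model3} with $T=I$ removes both inverses from
\cite[Theorems 3.1 and 3.3]{JL}.

\begin{theorem}\label{thm:lanczos}
Let Algorithm~\ref{alg2} be run for $k+1$ steps without step 5. Then
\eqref{lan1} and \eqref{lan2} hold, and each of the four error terms has norm
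at most $\sqrt{2k+2}\,\tau$. No orthogonality is required of the computed
vectors.
\end{theorem}

\subsection{Backward stability}

Let $\widetilde W_k=(\tilde w_1,\dots,\tilde w_k)$. Each of $X$ and $Y$
interleaves two mutually orthogonal families. Hence the orthogonality level of
$X$ is the larger of those of $\widetilde V_k$ and $\widetilde W_k$, and that
of $Y$ is the larger of those of $U_{k+1}$ and $\widehat U_k$. For the same
reason, $X^\circ$ and $Y^\circ$ have the form \eqref{XY}, with the bases
$QV_k^\circ$, $\widetilde W_k^\circ$, $U_{k+1}^\circ$ and $\widehat U_k^\circ$.

\begin{theorem}\label{thm:main}
Let Algorithm~\ref{alg2} be run for $k$ steps, with or without step 5, and let
$t=\sqrt k\,\tau\le1/8$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\eta(X),\eta(Y)\le1/2$. In this case put
$\delta=4t+\omega(X)^2+\omega(Y)^2$.
\item[(b)] $\eta(Y)\le\eta_0$ and $\cos\theta_i,\sin\theta_i\ge\mu$ for
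$i\le k$, where $\mu\ge5\sqrt k\,d$ and $d=5t+2\eta_0$. In this case put
$\delta=4t+2d^2/\mu$.
\end{enumerate}
Then
\begin{equation}\label{main1}
\|X^\circ\Theta-Y^\circ\Phi\|\le\delta .
\end{equation}
Moreover, there is an orthogonal matrix $\Omega$ with
$\|\Omega-I\|\le3\delta$ such that $B_k$, $\widehat B_k$, $U_{k+1}^\circ$ and
$\widehat U_k^\circ$ are the exact output of the JBD process, started from
$u_1$, for the pair
\[
\begin{pmatrix}A'\\ L'\end{pmatrix}=\Omega\begin{pmatrix}A\\ L\end{pmatrix}.
\]
\end{theorem}

The proof compares the Q-factors of the two sides of \eqref{model3}. The
factor $T$, which contains all the reorthogonalization coefficients, has no
effect on them.

\begin{proof}
\emph{Step 1: the Q-factors.} Suppose that $\sigma_{\min}(X)\ge1/\sqrt2$. Let
$a_i$ and $b_i$ be the $i$-th diagonal elements of the triangular factors of
$\widetilde V_k$ and $\widetilde W_k$. The matrix $R_X\Theta$ is block upper
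triangular with diagonal blocks $\diag(a_i,b_i)J(\theta_i)$. Such a block has
negative determinant, so its Q-factor is $J(\theta_i')$, where
\begin{equation}\label{tan}
\tan\theta_i'=(b_i/a_i)\tan\theta_i,\qquad 0<\theta_i'<\pi/2 .
\end{equation}
Hence $(X\Theta)^\circ=X^\circ\Theta'$, where $\Theta'$ is formed from the
$\theta_i'$. In the same way,
$(Y\Phi T)^\circ=(Y\Phi)^\circ=Y^\circ\Phi'$. The angles $\phi_i'$ are given by
the analogue of \eqref{tan}, with the diagonal elements of $R_Y$ that belong
to $\bu_{i+1}$ and $\hat\bu_i$.

We use the standard perturbation argument for the Q-factor \cite{Sun}. Let
$N(s)=X\Theta-sF$ for $0\le s\le1$. Since $\|F\|_F\le\sqrt2\,t$, we have
$\sigma_{\min}(N(s))\ge1/2$. Differentiating $N=N^\circ R_N$ gives
\[
-FR_N^{-1}=\dot N^\circ+N^\circ\dot R_NR_N^{-1}.
\]
The matrix $(N^\circ)^T\dot N^\circ$ is skew-symmetric, and its strictly lower
triangle is that of $-(N^\circ)^TFR_N^{-1}$. The components of $\dot N^\circ$
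and $-FR_N^{-1}$ orthogonal to $N^\circ$ coincide. Thus
$\|\dot N^\circ\|_F\le\sqrt2\,\|FR_N^{-1}\|_F\le4t$, and integration yields
\begin{equation}\label{Qpert}
\|X^\circ\Theta'-Y^\circ\Phi'\|\le4t .
\end{equation}
As $\|J(\theta')-J(\theta)\|\le|\theta'-\theta|$, it follows that
\begin{equation}\label{three}
\|X^\circ\Theta-Y^\circ\Phi\|\le4t+\max_i|\theta_i'-\theta_i|+\max_i|\phi_i'-\phi_i| .
\end{equation}
The argument also applies to the first $2l$ columns of \eqref{model3}, for any
$l\le k$.

\emph{Step 2: case (a).} Here $\sigma_{\min}(X)\ge1/\sqrt2$. The derivative of
$\theta$ with respect to $\log\tan\theta$ is $\sin\theta\cos\theta\le1/2$. By
Lemma~\ref{lem:gs}, $a_i^2$ and $b_i^2$ lie in $[1-2\omega(X)^2,1]$, and
$2\omega(X)^2\le1/2$. Therefore
\[
|\theta_i'-\theta_i|\le\tfrac12|\log(b_i/a_i)|
\le-\tfrac14\log(1-2\omega(X)^2)\le\omega(X)^2 .
\]
Likewise $|\phi_i'-\phi_i|\le\omega(Y)^2$, and \eqref{three} gives
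\eqref{main1}.

\emph{Step 3: case (b).} Since $\mu\le1/\sqrt2$, we have $d\le0.142$ and
$\eta_0\le0.071$. Let $X_l$ and $Z_l$ denote the first $2l$ columns of $X$ and
$Y\Phi$. We prove by induction on $i$ that $\sigma_{\min}(X_i)\ge1/\sqrt2$ and
\begin{equation}\label{ind}
(1-a_i^2)\cos^2\theta_i+(1-b_i^2)\sin^2\theta_i\le d^2 .
\end{equation}
Here $a_i$ and $b_i$ are the distances of $\tilde v_i$ and $\tilde w_i$ from
the range of $X_{i-1}$. Both claims are trivial for $i=1$.

For $i>1$, consider the unit vector
$x=\cos\theta_i\,\tilde v_i+\sin\theta_i\,\tilde w_i=z_{2i-1}+Fe_{2i-1}$. The
left-hand side of \eqref{ind} equals $\|(X_{i-1}^\circ)^Tx\|^2$. Since
$\eta(Y\Phi)\le\eta_0$, we have
$\|(Z_{i-1}^\circ)^Tz_{2i-1}\|\le\eta_0/\sqrt{1-\eta_0}\le2\eta_0$. By
\eqref{Qpert} for $i-1$ steps,
\[
\|(X_{i-1}^\circ)^Tx\|\le4t+2\eta_0+\tau\le d,
\]
which is \eqref{ind}. In particular,
$(1-a_j^2)+(1-b_j^2)\le d^2/\mu^2$ for all $j\le i$. A column of $R_{X_i}-I$
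has squared norm $2(1-\rho)\le2(1-\rho^2)$, where $\rho$ is the corresponding
diagonal element of $R_{X_i}$. Hence
$\|R_{X_i}-I\|_F^2\le2kd^2/\mu^2\le0.08$, and
$\sigma_{\min}(X_i)\ge1-\sqrt{0.08}>1/\sqrt2$. This completes the induction.

Put $\mu_i=\min\{\cos\theta_i,\sin\theta_i\}$. By \eqref{ind},
$|a_i-b_i|\le d^2/\mu_i^2$. From \eqref{tan} we get
\[
|\sin(\theta_i'-\theta_i)|
=\frac{\sin\theta_i\cos\theta_i\,|a_i-b_i|}{(a_i^2\cos^2\theta_i+b_i^2\sin^2\theta_i)^{1/2}}
\le\frac{d^2}{\mu_i\sqrt{1-d^2}}\le\frac{d^2}{\mu\sqrt{1-d^2}}<0.03 .
\]
Thus $|\theta_i'-\theta_i|\le1.1\,d^2/\mu$. As in Step 2,
$|\phi_i'-\phi_i|\le\eta_0^2\le d^2/(4\mu)$. Again \eqref{three} gives
\eqref{main1}.

\emph{Step 4: the nearby pair.} The matrices $M_1=X^\circ\Theta$ and
$M_2=Y^\circ\Phi$ have orthonormal columns. Put
$S=M_2M_1^T+(I-M_2M_2^T)(I-M_1M_1^T)$. Then $SM_1=M_2$, $S^TM_2=M_1$, and
\[
S-I=(M_2-M_1)M_1^T-M_2(M_2-M_1)^T(I-M_1M_1^T).
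\]
The two terms act on orthogonal subspaces, so $\|S-I\|\le\sqrt2\,\delta$. If
$\sqrt2\,\delta<1$, let $\Omega=S(S^TS)^{-1/2}$. Then $\Omega M_1=M_2$, and
$\|\Omega-S\|=\max_j|\sigma_j(S)-1|\le\sqrt2\,\delta$. Hence
$\|\Omega-I\|\le3\delta$. If $\sqrt2\,\delta\ge1$, any orthogonal $\Omega$
with $\Omega M_1=M_2$ satisfies this bound.

We now have $(\Omega X^\circ)\Theta=Y^\circ\Phi$. The matrices
$\Omega X^\circ$ and $Y^\circ$ have the form \eqref{XY} for the stacked matrix
$\Omega C=(\Omega Q)R$, and the first column of $Y^\circ$ is $\bu_1$.
Lemma~\ref{lem:alg} with $F=0$ completes the proof.
\end{proof}

\begin{corollary}\label{cor}
Let $k\tau\le1/8$.
\begin{enumerate}
\item[(i)] If $\xi(X),\xi(Y)\le(\tau/(2k+1))^{1/2}$, the conclusions of
Theorem~\ref{thm:main} hold with $\delta=5\sqrt k\,\tau$.
\item[(ii)] If $\eta(U_{k+1}),\eta(\widehat U_k)\le\sqrt k\,\tau$ and
$\alpha_i,\beta_{i+1}\ge35k\tau$ for $i\le k$, they hold with
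$\delta=7\sqrt k\,\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the levels of the four families satisfy $\omega^2\le\tau/2$ and
$\eta\le(k\tau/2)^{1/2}\le1/2$, so case (a) applies. In (ii),
$\cos\theta_i\ge\alpha_i$ and $\sin\theta_i\ge\beta_{i+1}$. Apply case (b)
with $\eta_0=t$, $d=7t$ and $\mu=35k\tau$, for which $2d^2/\mu=2.8\tau$.
\end{proof}

Part (i) is the semiorthogonality theorem with no conditioning hypothesis. It
involves the additional family $\widetilde W_k$, but the condition on $X$ is
mild. Indeed, \eqref{model3} gives
$\eta(X)\le\eta(Y)+O(\|T-I\|+t)$ when $\eta(Y)$ and $\|T-I\|$ are at most one.
So $X$ inherits the orthogonality of $Y$ if the reorthogonalization
coefficients are of the same order as $\eta(Y)$.

Part (ii) covers full reorthogonalization in step 5. Its second hypothesis
only excludes a breakdown at the level of the local errors. The vectors
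$\tilde v_i$ and $\tilde w_i$ are never reorthogonalized.

\section{The JBD method for the GSVD computation}\label{sec5}

As in \cite{JL}, we ignore the errors made in decomposing the small pair
$\{B_k,\bar B_k\}$.

\subsection{Accuracy of the Ritz values}

\begin{theorem}\label{thm:ritz}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\|(U_{k+1}^\circ)^TQ_AV_k^\circ-B_k\|\le\delta,\qquad
\|(\widehat U_k^\circ)^TQ_LV_k^\circ-\bar B_k\|\le\delta .
\]
For $i=1,\dots,k$ we have
\[
|c_i^{(k)}-\tilde c_i|\le\delta,\qquad |s_i^{(k)}-\tilde s_i|\le\delta,\qquad
c_{n-k+i}-\delta\le c_i^{(k)}\le c_i+\delta .
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:alg}, applied to \eqref{main1}, shows that
$Q_AV_k^\circ-U_{k+1}^\circ B_k$ and
$Q_LV_k^\circ-\widehat U_k^\circ\bar B_k$ have norm at most $\delta$. This
gives the first two bounds. The others follow from Weyl's inequality for
singular values and from $c_{n-k+i}\le\tilde c_i\le c_i$.
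\end{proof}

These bounds concern the Ritz values themselves, not their squares, so they
remain useful when $c_i$ or $s_i$ is tiny. They also exclude the spurious
value of Theorem~\ref{thm:example}(ii).

\subsection{Residual norm and stopping criterion}

Since $B_k^TB_k+\bar B_k^T\bar B_k=I_k$, the two matrices have common right
singular vectors. Let $w$, $q$ and $\bar q$ be unit vectors with
\[
B_kw=cq,\quad B_k^Tq=cw,\quad \bar B_kw=s\bar q,\quad \bar B_k^T\bar q=sw,
\qquad c^2+s^2=1 .
\]
The Ritz vectors are $x=R^{-1}V_kw$, $y=U_{k+1}q$ and
$\hat y=\widehat U_k\bar q$. The estimate
\[
\varrho=|s\alpha_{k+1}e_{k+1}^Tq-c\bar\beta_ke_k^T\bar q|
\]
for the full GSVD residual is that of Fang and Jia \cite{FJ1}. For
Algorithm~\ref{alg2} it is valid without their factor
$\|\uB_k^{-1}\|\|\widehat B_k^{-1}\|$.

\begin{theorem}
Let Algorithm~\ref{alg2} be run for $k+1$ steps without step 5, and put
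$\delta'=\sqrt{2k+2}\,\tau$. Then
\[
\left\|\begin{pmatrix}Ax-cy\\ Lx-s\hat y\end{pmatrix}\right\|\le\delta',\qquad
\|sA^Ty-cL^T\hat y\|\le\|C\|(\varrho+\delta').
\]
If instead the hypotheses of Theorem~\ref{thm:main} hold for $k+1$ steps, the
same bounds hold with $\delta'=\delta$ for the Ritz vectors formed from
$V_k^\circ$, $U_{k+1}^\circ$ and $\widehat U_k^\circ$.
\end{theorem}
\begin{proof}
In both cases Lemma~\ref{lem:alg} gives \eqref{lan1}--\eqref{lan2} for the
bases concerned, with $\big\|\binom{F_k}{\widehat F_k}\big\|\le\delta'$ and
$\|(G_{k+1},\widehat G_k)\|\le\delta'$. Multiplying \eqref{lan1} by $w$ proves
the first bound. In \eqref{lan2} the terms $scV_kw$ cancel, and we get
\[
sA^Ty-cL^T\hat y=R^T\left[(s\alpha_{k+1}e_{k+1}^Tq-c\bar\beta_ke_k^T\bar q)v_{k+1}
+(G_{k+1},\widehat G_k)\begin{pmatrix}sq\\ -c\bar q\end{pmatrix}\right].
\]
The last vector has unit length, and $\|R\|=\|C\|$.
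\end{proof}

\section{Conclusions and future work}\label{sec6}

For the standard JBD recurrence, in the model of Jia and Li, the drift of
$\widetilde V_k$ from the range of $C$ enters the error in the projection
matrix through $\|\uB_k^{-1}\|^2\epsilon^2$. This term is attained, and
orthogonality of the computed vectors does not prevent spurious Ritz values.
The difficulty lies in the recurrence and not in the process it evaluates.
Algorithm~\ref{alg2} produces the same output in exact arithmetic, and under
semiorthogonality its backward error is $O(\sqrt k\,\tau)$ for every regular
pair.

Some questions remain. We have not shown that the term
$\|B_k^\dagger\|\epsilon$ in \eqref{sharp1} is attained. Our results are proved
in the stated rounding error models, and we report no numerical experiments.
It would be useful to carry the restarting schemes of \cite{ACR,FJ1,FJ2} and
the partial reorthogonalization of \cite{JL21} over to the angle
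representation \eqref{angles}.

\end{document}
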